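# Partition dependence of the entanglement spectrum in the spin-1 Haldane chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement spectrum of a Haldane insulator is doubly degenerate only for cuts far from the edges. Deng and Santos found numerically that the splitting decays with the density-density correlation length. We prove this law for the spin-1 Heisenberg chain with polarized edges, the isotropic point of their effective spin model. For a cut at distance $d$ from the nearer edge, the Schmidt gap, the total splitting of the spectrum and the asymmetry between number blocks are all $e^{-d/\xi+o(d)}$, where $\xi$ is exactly the bulk correlation length. The result is uniform in the chain length and needs no small parameter or matrix product approximation.

---

Lattice bosons with nearest-neighbor repulsion can form a Haldane insulator in one dimension [1]. Like the Haldane phase of spin-1 chains, it has no local order parameter. It is recognized instead by its entanglement spectrum (ES) [2], the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of the reduced density matrix on one side of a cut. In an infinite chain these come in degenerate pairs [3,4]. In a finite chain the edges split the pairs.

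Deng and Santos [5] examined the splitting numerically in the extended Bose-Hubbard model. They traced the pairing to a symmetry between blocks of fixed particle number. They also found that the Schmidt gap $\lambda_1-\lambda_2$ decays away from the edge with a length $\xi_E$ equal to the density-density correlation length $\xi_{nn}$. There is related numerical work on spin-1 chains [6,7], and boundary effects are exactly computable in the AKLT state [8]. For matrix product states the coincidence has a familiar explanation: one finite transfer matrix governs both quantities, and the lengths agree if certain matrix elements do not vanish. For a general ground state, both parts of this explanation need proof.

The Haldane gap of the spin-1 Heisenberg chain was recently established with computer assistance, for rings [9] and for chains with edge fields [10]; see also [11]. Tasaki has deduced the topological index of the infinite chain [12] and shown that the edge fields disappear in the bulk [13]. Such estimates bound edge effects by some exponential. They neither identify its rate nor bound the Schmidt gap from below. To our knowledge, $\xi_E=\xi_{nn}$ has not been proved for any chain that is not exactly solvable.

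In this Letter we prove it for the Heisenberg chain. The upper bound represents an edge as a vector for the transfer operator of the infinite chain. The lower bound treats the Schmidt gap as the spectral gap of a positive matrix, and shows that the required matrix elements cannot be too small.

We consider spins 1 with
$$
H_L^{ss'}=\sum_{j=1}^{L-1}\mathbf S_j\cdot\mathbf S_{j+1}-shS_1^z+s'hS_L^z,\qquad h=\tfrac35,\quad s,s'=\pm .\tag{1}
$$
Our chain is $s=+$, $s'=(-1)^L$, for which we omit the superscripts. Its fields follow the Néel pattern and polarize the edge states. With $n_j=1-S_j^z$, it describes bosons with $n_j\le2$, occupation-independent hopping and nearest-neighbor repulsion. Let $\omega$ be the limiting state at the center of a long chain. Then $G(r)=(-1)^r\omega(S_0^zS_r^z)$ is the density-density correlation, up to its alternating sign.

Cut the ground state $\Psi$ into $A=[1,\ell]$ and $B=[\ell+1,L]$, and put $d=\min(\ell,L-\ell)$. Let $\lambda_i(q)$ be the decreasing eigenvalues of $\rho_A$ in the block $S_A^z=q$. All lists are padded with zeros.

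**Theorem.** *There is $0<\xi<\infty$ with $G(r)=e^{-r/\xi+o(r)}$. As $d\to\infty$, uniformly in $L$,*
$$
e^{-d/\xi-o(d)}\le\lambda_1-\lambda_2\le\sum_j(\lambda_{2j-1}-\lambda_{2j})\le\sum_{q\ge1}\sum_i|\lambda_i(q)-\lambda_i(1-q)|\le d^Ce^{-d/\xi}.\tag{2}
$$
*The density deviation $(-1)^\ell\langle S^z_{\ell+1}\rangle$ also obeys the two outer bounds.*

Below, $c$ and $C$ are positive constants that may change from line to line, and $L$ and $d$ are large. We write $\mathcal C$ for the spin rotation by $\pi$ about $x$. We write $\theta$ for bond reflection combined with time reversal, the antilinear automorphism $\mathbf S_j\mapsto-\mathbf S_{1-j}$.

We start from the estimates of Ref. [10], Secs. 2–5. Expanding $e^{-\beta H}$ in time-ordered bond events gives a self-adjoint operator $\mathsf T_\beta$ on bond histories, and vectors $v^\pm_\beta$, with
$$Y_L^{ss'}(\beta):=\operatorname{Tr}e^{-\beta H_L^{ss'}}=(v^s_\beta,\mathsf T_\beta^Lv^{s'}_\beta).$$
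For $\beta_k=\frac{49}4 2^k$, $n_k=30\cdot2^k$ and $\varepsilon_k=Ce^{-c2^k}$, the following hold at large $k$.

(i) $\mathsf T_{\beta_k}$ has a simple leading eigenvalue $x_k>0$. The others obey $\sum|x/x_k|^{n_k}\le\varepsilon_k$. Also $1-\varepsilon_k\le(x_{k+1}/x_k^2)^{2n_k}\le1$.

(ii) $v^+$ and $v^-$ have the same projection on the leading eigenvector, of squared norm $c_k$, and $Y^{ss}_{n_k}(\beta_k)=c_kx_k^{n_k}[1+\mathcal O(\varepsilon_k)]$.

(iii) The Gibbs purity $Y(2\beta_k)/Y(\beta_k)^2$ of $H^{++}_{2n_k}$ is at least $1-\varepsilon_k$.

By Cauchy–Schwarz, for all signs and $L\ge n_k$,
$$
Y_L^{ss'}(\beta_k)=c_kx_k^L[1+\mathcal O(\varepsilon_k)].\tag{3}
$$
Use this at $\beta_k$ and $\beta_{k+1}$ and compare with (iii). For every $L\ge2n_k$ the purity is $1-\mathcal O(L\varepsilon_k)$, so the Gibbs state is that close to a ground state. Taking $n_k$ comparable to $L$ gives, as in [10], a unique ground state and a gap at least $\gamma>0$. It also makes the second difference in $L$ of the ground energy exponentially small. Hence
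$$
E_L^{ss'}=Le_0+e_1+\mathcal O(e^{-cL}).\tag{4}
$$
The gap has two standard consequences. Connected correlations between operators on two half chains $m$ sites apart are at most $Ce^{-cm}$ times the norms [14]. The entanglement entropy is bounded [15], so $\lambda_1\ge c$.

We also need a comparison of different lengths, of the kind found in [13]. Let $O$ act on the first $a$ and last $b$ sites, with at least $m$ sites in between. There are half-chain states $\omega_{\rm l}^s,\omega_{\rm r}^{s'}$ such that
$$
|\langle O\rangle_L^{ss'}-(\omega_{\rm l}^s\otimes\omega_{\rm r}^{s'})(O)|\le CLe^{-cm}\|O\|.\tag{5}
$$
To see this, take the largest $n_k\le m/8$ and enlarge $a,b$ to at least $n_k$. At $\beta=\beta_k$ the expansion gives $\operatorname{Tr}(Oe^{-\beta H})=\operatorname{Tr}(\hat O\,\mathsf T^{L-a-b})$. The kernel $\hat O$ is obtained by tracing out the outer pieces at fixed histories of the two bonds joining them to the middle.

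The squared Hilbert–Schmidt norm of $\hat O$ is the unnormalized thermal expectation of $O\,\theta O$ in two chains, formed by joining each outer piece to its mirror image. Thus $\|\hat O\|_2\le\|O\|(Y_{2a}Y_{2b})^{1/2}$. By (i) and (3), replacing $\mathsf T^{L-a-b}$ by its leading rank-one part changes the normalized expectation by $\mathcal O(\varepsilon_k)\|O\|$. What remains is a product of two functionals, each independent of $L$ and of the opposite field. Passing to the ground state costs $\mathcal O(L\varepsilon_k)\|O\|$. Comparing $L$ with $L+1$ and summing proves (5).

Applying (5) from both ends shows that a shift by one site, or a change of signs, barely affects an operator far from the edges. So $\omega$ exists, is translation invariant, and
$$
|\langle O\rangle_L^{ss'}-\omega(O)|\le CLe^{-cm}\|O\|\tag{6}
$$
if $O$ is at least $m$ sites from both edges. It is invariant under all spin rotations [12].

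Next we choose a basis in which $\Psi$ is positive. Let $|\sigma\rangle$, with $\sigma_j\in\{0,\pm1\}$, diagonalize all $S_j^x$, and call $\sum_j\sigma_j$ the charge. Fix the phases so that the nonzero entries of the raising operator $R_j=(-1)^{j-1}(S_j^z-iS_j^y)$ equal $\sqrt2$. Then
$$
H_L=\sum_j\Big[S_j^xS_{j+1}^x-\tfrac12(R_j^\dagger R_{j+1}+{\rm h.c.})\Big]-\tfrac h2(R_1+R_L+{\rm h.c.}).\tag{7}
$$
The off-diagonal terms hop a unit of charge across a bond, or create or destroy one at an edge. By the Perron–Frobenius theorem all entries of $\Psi$ are positive. So are those of the Néel state $S_j^z=(-1)^{j-1}$. Hence $\Psi$ has total $S^z=1$ for odd $L$ and $0$ for even $L$. Also $2G(r)=\omega(R_0^\dagger R_r)\ge0$.

Write $\preceq$ for entrywise inequality. A *matrix unit* is an operator $|\eta'\rangle\langle\eta|$ on an interval, times the identity elsewhere. Its charge is the charge it adds. The eigenvalue equation gives $\Psi(\sigma')\le4L\Psi(\sigma)$ when $\sigma,\sigma'$ differ by a hop. On an interval of fixed length, therefore,
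$$
N\Psi\preceq L^C\Psi,\qquad X\preceq N'R_j .\tag{8}
$$
Here $N$ is any neutral matrix unit. In the second inequality $X$ is any matrix unit of charge 1, and the neutral unit $N'$ and the site $j$ in the interval depend on $X$. Charge $-1$ is analogous.

We now construct the transfer operator of the infinite chain at zero temperature. For local $O$, Araki [16] showed that $O(t)=e^{tH}Oe^{-tH}$ has an infinite-volume limit. It can be truncated to distance $n$ from the support of $O$ with an error decaying faster than any exponential in $n$. Call a time-ordered product of such operators an *insertion*. Insertions are multiplied by merging their factors in time order. Their expectations are limits of ground-state expectations, and so are bounded by the product of the norms of the $O$'s.

Since $-\mathbf S_0\cdot\mathbf S_1=\sum_\alpha\theta(S_1^\alpha)S_1^\alpha$, expansion in this bond gives reflection positivity [17]. The form $(F,F')=\omega(\theta F\cdot F')$ is nonnegative on linear combinations of insertions built from operators on sites $j\ge1$. Let $\mathcal K$ be the resulting Hilbert space.

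For a one-site operator $Y$, let $T_Y$ shift an insertion by one site and put $Y$ on site 1 at time zero. Its adjoint is the same map with $Y$ time reversed. Iterating Cauchy–Schwarz in the usual way [17] gives $\|T_Y\|\le\|Y\|$. In particular $T=T_{\mathbb 1}$ is a self-adjoint contraction, and it commutes with spin rotations.

Let $\mu$ be the largest modulus in the support of the spectral measure of the vector $S_1^z$. As $G(r)=|(S_1^z,T^{r-1}S_1^z)|$, we have $G(r)\le\mu^{r-1}$, and $G(r)^{1/r}\to\mu$ along odd $r$. For the hop $Y=R_rR_{r+1}^\dagger$ one has $R_r\preceq YR_{r+1}+R_{r+1}Y$. Together with (6) this gives, for $L\ge4r$,
$$G(r)\le CL\,G(r+1)+CL^2e^{-cL}.$$
The energy per bond is negative, so $G(1)>0$. Taking $L$ large gives $G(3)>0$, and hence $\mu>0$. Taking $L$ a large multiple of $r$ extends $G(r)^{1/r}\to\mu$ to even $r$.

Let $\mathcal K_1$ be the orthogonal complement of the rotation-invariant vectors. We claim that
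$$
\|T|_{\mathbb 1^\perp}\|\le e^{-c},\qquad \|T|_{\mathcal K_1}\|\le\mu .\tag{9}
$$
By the spectral theorem it suffices to bound the exponential decay rate of $(F,T^rF)$ for a spanning set of vectors. Every nontrivial irreducible representation of SO(3) contains weight 1, so for the second bound we may restrict to charge 1.

For equal-time operators, the first bound is clustering. For the second, let $F$ be a matrix unit of charge 1. Up to a phase, $\theta F$ is one of charge $-1$. In a chain of length $L=\kappa r$, (8) bounds their correlation by $L^C\langle R_i^\dagger R_j\rangle$ with $j-i=r+\mathcal O(1)$. By (6) this is at most $L^C(\mu^r+e^{-cL})$, and $\kappa$ is arbitrary.

For a general insertion, truncate each factor to distance $n=\epsilon r$. The left and right factors then commute. Up to a superexponentially small error, $(F,T^rF)$ becomes a correlation at distance $r-2n$ of equal-time operators with bounded norm and unchanged charge. The equal-time bounds apply, and $\epsilon\to0$ proves (9). Thus $\mu<1$, and we set $\mu=e^{-1/\xi}$.

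An edge extends over all imaginary time, so it does not directly define a vector in $\mathcal K$. We replace it by a slit of finite duration. Adding
$$V^s=-\mathbf S_0\cdot\mathbf S_1+sh(S_0^z-S_1^z)$$
cuts a long chain and creates two edges, at energy cost $e_1$ by (4).

Cut $H^{++}_{4n}$ at its center with $V^+$. By (5), the ground states before and after agree up to $\mathcal O(e^{-cn})$ on the union of the first and last $n$ sites. Uhlmann's theorem [18] gives a unitary $W$ on the central $2n$ sites that maps the first to the second up to $\mathcal O(e^{-cn})$. The operator $W^\dagger(H+V^+)W-H$ is supported on $2n+2$ sites. By (6), its expectation in $\omega$ is $e_1+\mathcal O(e^{-cn})$. Fix $n$ so that this is below $e_1+\gamma/8$, and define
$$
F^+=W^\dagger(\tau)\;\mathcal T e^{-\int_{-\tau}^{\tau}(V^+(t)-e_1)\,dt}\;W(-\tau),\qquad F^-=\mathcal CF^+ .
$$
Here $\mathcal T$ denotes time ordering. The Dyson series converges in $\mathcal K$ once it is shifted past the reflection plane.

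Place $F^s$ on the bond $(0,1)$, $F^{s'}$ on $(L,L+1)$, and an operator $O$ on $[1,L]$ at time zero. In a very long chain with ground energy $E'$, this product has expectation
$$\langle\Phi|e^{-\tau\tilde H}Oe^{-\tau\tilde H}|\Phi\rangle .$$
Here $\Phi$ is the uncut ground state acted on by the two unitaries, and $\tilde H$ is the twice-cut Hamiltonian minus $E'+2e_1$.

Now $\tilde H$ describes three independent chains, the middle one being $H_L^{ss'}$. It has gap at least $\gamma$ and lowest eigenvalue $\mathcal O(e^{-cL})$, while $\langle\Phi|\tilde H|\Phi\rangle\le\gamma/3$. So $\Phi$ has squared overlap at least $1/2$ with its ground state. Moreover, if $L\ge\ell_0:=\lceil C\log\tau\rceil$, the expectation is at most $2\|O\|$ in modulus, whichever unitaries are used.

Let $O$ now act on $B$. Let $u^s\in\mathcal K$ be the mirror image of $F^s$ placed $\ell_0$ sites to the left of the reflection plane. Let $w_O$ be the product of $O$ and $F^{s'}$, with the plane at the cut. Their squared norms are expectations of the same type, with middle lengths $2\ell_0$ and $2(L-\ell)$. Hence, for $d\ge\ell_0$,
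$$
\begin{gathered}
(u^s,T^{\ell-\ell_0}w_O)=z^s\langle O\rangle_L^{ss'}+\mathcal O(e^{-\gamma\tau})\|O\|,\\
\tfrac13\le z^s\le2,\qquad\|u^s\|\le2,\qquad\|w_O\|\le2\|O\|,
\end{gathered}\tag{10}
$$
with $z^s$ independent of $O$. A further operator $Y$ on a site of $A$ beyond $\ell_0$ replaces the corresponding factor $T$ by $T_Y$. We take $\tau$ proportional to $d$, with $e^{-\gamma\tau}\le(\mu/2)^d$.

The block symmetry now follows. The vector $u^+-u^-$ is odd under $\mathcal C$, so it lies in $\mathcal K_1$. Apply (9) and (10) to $O$ and to the identity, and then repeat with left and right exchanged:
$$
\|\rho_B^{+s'}-\rho_B^{-s'}\|_1\le d^C\mu^d,\qquad\|\rho_A^{s+}-\rho_A^{s-}\|_1\le d^C\mu^d .\tag{11}
$$
The $\ell^1$ distance between ordered spectra is at most the trace distance, block by block.

Let $M$ be the decrease of total $S^z$ when the left field is reversed. This reversal preserves the blocks of $\rho_B$ up to (11), so it sends the label $q$ to $q-M$. Reversing the right field then preserves the blocks of $\rho_A$ up to (11). Finally $\mathcal C$ restores both fields and changes the sign of the label. Thus
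$$\sum_{q,i}|\lambda_i(q)-\lambda_i(M-q)|\le2d^C\mu^d .$$

For odd $L$, the chain with its left field reversed has $S^z=0$, because it is invariant under reflection combined with $\mathcal C$. So $M=1$. For a central cut, the last inequality gives $\langle S_A^z\rangle=M/2+o(1)$. Comparing $L$ and $L+1$ by (5) shows that $M=1$ for even $L$ too.

This proves the last inequality in (2). For the one before it, note that $\sum_j(\lambda_{2j-1}-\lambda_{2j})$ is the measure of the set of thresholds exceeded by an odd number of eigenvalues. Each such threshold separates some pair $\lambda_i(q),\lambda_i(1-q)$. The upper bound on $\langle S^z_{\ell+1}\rangle$ also follows from (11), since reversing both fields changes its sign.

We turn to the lower bound on the Schmidt gap. By reflection we may assume $\ell\le L/2$. By (5), lengths $L>\kappa_0\ell$ give the same $\rho_A$ as $L=\kappa_0\ell$ up to $(\mu/2)^\ell$, for a suitable integer $\kappa_0$. So let $2\ell\le L\le\kappa_0\ell$.

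The matrix $\rho=\rho_B$ has positive entries $\rho(y,y')$, indexed by configurations of $B$. Choose real orthonormal eigenvectors $\phi_1,\phi_2$ for $\lambda_1,\lambda_2$ that also have definite values $q_1,q_2$ of $S_B^z$. Then $\phi_1$ can be taken positive, and $\lambda_2\ge c$ by the upper bound. Write $(\phi_1,\phi_2)=f(\cos\vartheta,\sin\vartheta)$ and define
$$
\begin{aligned}
D(y,y')&=\phi_1(y)\phi_2(y')-\phi_2(y)\phi_1(y'),\\
K(y,y')&=\frac{D(y,y')^2}{f(y)f(y')}=f(y)f(y')\sin^2(\vartheta_y-\vartheta_{y'}).
\end{aligned}
$$
We have $K\succeq0$ and $\|K\|\le\|f\|^2=2$. The Dirichlet-form identity for the gap of a positive matrix, with $f\ge\phi_1$, gives
$$
2(\lambda_1-\lambda_2)=\sum_{y,y'}\rho(y,y')\frac{D(y,y')^2}{\phi_1(y)\phi_1(y')}\ge\langle K\rangle .\tag{12}
$$

A matrix unit $X$ maps configurations $y\mapsto Xy$ on its domain. Put $\mathcal D(X)=\sum_y|D(y,Xy)|$, summing over that domain. We claim that for a fixed $p$, some matrix unit on the first $p$ sites of $B$, with charge 0 or 1, satisfies
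$$
\mathcal D(X)\ge c .\tag{13}
$$
Since $\mathcal D(X^{\mathsf T})=\mathcal D(X)$, charge $-1$ would do as well.

Let $\chi_i$ be the Schmidt partner of $\phi_i$. For $Y$ supported beyond the first $p$ sites of $B$, clustering between $|\chi_i\rangle\langle\chi_j|$ and $Y$ gives
$$\langle\phi_i|Y|\phi_j\rangle=\delta_{ij}\langle Y\rangle+\mathcal O(e^{-cp})\|Y\|.$$
By Uhlmann's theorem, the restrictions of $(\phi_1\pm i\phi_2)/\sqrt2$ to the first $p$ sites have fidelity $\mathcal O(e^{-cp})$. Fix $p$ large. On these sites the functionals $\Gamma(X)=\langle\phi_1|X|\phi_2\rangle$ and $\Gamma'(X)=\Gamma(X^{\mathsf T})$ then satisfy $\|\Gamma-\Gamma'\|\ge1$. Hence $\|\Gamma\|\ge1/2$.

These functionals belong to a finite-dimensional representation of SO(3), in which they are eigenvectors of $J^z$ with opposite eigenvalues $\pm(q_1-q_2)$. Any eigenvector of $J^z$ is determined by its components of $J^x$-weight 0 and 1. Indeed, its components satisfy
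$$J_+\Gamma_{n-1}+J_-\Gamma_{n+1}={\rm const}\cdot\Gamma_n ,$$
where the ladder operator $J_-$ is injective on positive weights and $J_+$ on negative ones. So an eigenvector of norm at least $1/2$ has modulus at least $c_1=c_1(p)>0$ on some matrix unit of charge $0$ or $\pm1$.

If $q_1=q_2$, apply this to $\Gamma-\Gamma'$ to obtain (13).

If $q_1\ne q_2$, apply it to $\Gamma$, and suppose that the resulting $X$ has $\mathcal D(X)<c_1/2$. The sequence $|\phi_1(Xy)\phi_2(y)|$ has sum at least $c_1$, and is within $c_1/2$ of $|\phi_2(Xy)\phi_1(y)|$ in $\ell^1$. Their geometric mean therefore has sum at least $c_1/2$. Cauchy–Schwarz gives $\sum_y|\phi_1\phi_2|\ge c_1/2$.

Now let $Q=\sum_{j\in B}\max\{0,1-(j-\ell)/p'\}\,S_j^z$. The double commutator of $S_B^z-Q$ with $H_L$ has norm at most $C/p'$. The gap bounds the variance of $S_B^z-Q$ by the same order, as in [12]. With $\bar q=\langle S_B^z-Q\rangle$, this gives $\|(Q+\bar q-q_i)\phi_i\|^2\le C/p'$. Consequently
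$$
\sum_y\Big|\sum_{y'}Q(y,y')D(y,y')\Big|\ge|q_1-q_2|\sum_y|\phi_1\phi_2|-\frac C{\sqrt{p'}}\ge\frac{c_1}4
$$
for a large fixed $p'$. But $Q$ is a bounded combination of finitely many matrix units of charge $\pm1$. One of them satisfies (13), after enlarging $p$. This proves the claim.

To pass from (13) to $K$, put $g(y)=\min\{f(y),f(Xy)\}$ and $\alpha(y)=|\sin(\vartheta_y-\vartheta_{Xy})|$. Cauchy–Schwarz gives $\mathcal D(X)^2\le4\sum g^2\alpha^2$. The triangle inequality in $\mathbb R^2$ gives $\rho f\succeq\lambda_2f$. Also
$$\alpha(y)^2\le2\sin^2(\vartheta_y-\vartheta_{y'})+2\sin^2(\vartheta_{Xy}-\vartheta_{y'})$$
for every $y'$. Therefore
$$
\lambda_2\sum_yg^2\alpha^2\le\sum_{y,y'}\rho(y,y')f(y')g(y)\alpha(y)^2\le2\langle K\rangle+2\langle KX\rangle .
$$
If $\langle K\rangle\ge c$, we are done by (12). If $X$ is neutral, (8) gives $\langle K\rangle\ge cL^{-C}$, which also suffices. In the remaining case $X$ has charge 1 and $\langle KX\rangle\ge c$. It is enough to prove, for every $K\succeq0$ on $B$ with $\|K\|\le2$, that
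$$
\langle KX\rangle\ge c\quad\Longrightarrow\quad\langle K\rangle\ge\mu^{\ell+o(\ell)} .\tag{14}
$$
We do so by estimating $\langle R_mR^\dagger_{\ell-m}KX\rangle$ from both sides, with $m$ a small fraction of $\ell$.

The estimate from above requires moving charge over long distances at small cost. For all $\kappa,\delta>0$ there is $\epsilon>0$ such that, for large $L$,
$$
Y\Psi\preceq e^{\delta L}\Psi+\zeta,\qquad\|\zeta\|\le e^{-\kappa L},\tag{15}
$$
whenever $Y=R_i^\dagger R_j$ with $0<j-i\le\epsilon L$, or $Y=R_j$ with $j\le\epsilon L$.

The obstacle is a *polarized* interval, on which $\sigma\equiv1$ or $\sigma\equiv-1$. We first show that, under the distribution $\Psi(\sigma)^2$, any $\nu$ disjoint intervals of length $n\ge n_*$ are all polarized with prescribed signs with probability at most $e^{-c\nu n^2}$. Here $n_*$ is a constant. Gaussian bounds of this type are known for spin-1/2 chains [19].

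On the intervals put $\Delta_j=1\mp\sigma_j$, according to the prescribed sign. Let $Z=\sum_jb_j\Delta_j$, where $b_j$ is the distance from $j$ to the nearer end site of its interval. Only the bonds $H_{\rm in}$ inside the intervals change $Z$, and they change it by at most 1. Let $\Pi_a$ project on $Z\le a$.

For $a\le\eta^2\nu n^2$, splitting the sites at $b_j=\eta n$ shows that $\sum\Delta_j\le(5\eta n+4)\nu$ on the range of $\Pi_a$. Inside the intervals,
$$\mathbf S_j\cdot\mathbf S_{j+1}\ge1-3(\Delta_j+\Delta_{j+1}).$$
A trial state that is Néel on the intervals and optimal outside has energy $-1$ per inner bond. The terms coupling the two regions, and any fields on the intervals, contribute $\mathcal O(\nu)$. With $\eta=1/60$ and $n_*$ large, we obtain $\Pi_a(H_L-E_L)\Pi_a\ge\nu n\,\Pi_a$. For $P_a=\|\Pi_a\Psi\|^2$, the eigenvalue equation then gives
$$
\nu nP_a\le|\langle\Pi_a\Psi|H_{\rm in}|(\Pi_{a+1}-\Pi_a)\Psi\rangle|\le2\nu n\sqrt{P_a(P_{a+1}-P_a)} .
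$$
Thus $P_{a+1}\ge\frac54P_a$ throughout this range, and $P_0\le e^{-c\nu n^2}$.

Call $\sigma$ *bad* if, for some $n\ge n_*$, it has at least $\kappa'L/n^2$ disjoint polarized intervals of length $n$. For each $n$ there are at most $3^L$ families of signed intervals. For large $\kappa'$, the bad set therefore has probability below $e^{-2\kappa L}/4$. Its contribution to $Y\Psi$ is $\zeta$.

Let $\sigma$ be good, and let $Y$ map it to $\sigma'$. We realize this change by $k\le\epsilon L$ elementary moves: one hop on each bond along the way and, if $Y=R_j$, one creation at the left edge. An intermediate site with $\sigma=1$ must be lowered before it is raised. One with $\sigma=-1$ needs the opposite order. So a maximal polarized run of $r_i$ intermediate sites totally orders $r_i+1$ moves.

Assign times in $[0,1]$ to the moves. For each run, put its first move in the first third of $[0,1]$, its last move in the last third, and the others in order in the middle third. A move shared by two runs is first in both or last in both. The admissible times thus have volume at least $3^{-k}/\prod_ir_i!$. Expand $\Psi=e^{-t(H_L-E_L)}\Psi$ in off-diagonal terms at $t=k/L$. All terms are nonnegative, so
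$$
\Psi(\sigma')\ge c\,e^{-4k}\Big(\frac k{3L}\Big)^k\,\frac{\Psi(\sigma)}{\prod_ir_i!}.
$$
Since $\sigma$ is good, for every $n'\ge n_*$,
$$\sum_i\log r_i!\le k\log n'+\kappa'L\sum_{n>n'}\frac{\log n}{n^2}.$$
Choosing first $n'$ large and then $\epsilon$ small proves (15).

Take $m=\lfloor\epsilon\ell\rfloor$, with $\epsilon<1/4$. By (8), $R^\dagger_{\ell-m}X\preceq N'R^\dagger_{\ell-m}R_j$ with $N'$ neutral. Apply (15), then (8), then (15) again. For $\kappa$ large and $\delta\le1$,
$$
\langle R_mR^\dagger_{\ell-m}KX\rangle\le e^{3\delta L}\langle K\rangle+(\mu/2)^\ell .\tag{16}
$$

For the estimate from below, let $O=KX$ and $\mathcal A=R_mR^\dagger_{\ell-m}O$. Put $\bar u=(u^++u^-)/2$. By (10), up to $\mathcal O(e^{-\gamma\tau})$,
$$
\tfrac12\sum_sz^s\langle\mathcal A\rangle^{ss'}=\big(T_{R_m}^*T^{m-1-\ell_0}\bar u,\;T^{\ell-2m-1}T_{R^\dagger_{\ell-m}}T^mw_O\big).
$$
By (9), both $T^{m-1-\ell_0}\bar u$ and $T^mw_O$ are within $\mathcal O(e^{-cm})$ of their projections on $\mathbb 1$. The vector $\bar u$ is even under $\mathcal C$ and $R_m$ is odd. So every term on the left of the inner product lies in $\mathcal K_1$, and the errors also carry the factor $\mu^{\ell-2m}$. The product of the two projection coefficients is $z^+\langle O\rangle+o(1)$, by (9) and (10). The right side therefore equals
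$$
2G(\ell-2m)\,[z^+\langle O\rangle+o(1)]+\mathcal O(e^{-cm}\mu^{\ell-2m}).\tag{17}
$$
As $G(r)=\mu^{r+o(r)}$ and $m$ is proportional to $\ell$, the first term dominates.

It remains to remove the term with $s=-$. Reversing the left field only changes signs of off-diagonal entries in (7). Hence $|e^{-\tau H_L^{-s'}}|\preceq e^{-\tau H_L}$, with absolute values taken entrywise. By (4) and the gap, the corresponding ground state obeys $|\Psi^-|\preceq2\Psi+\zeta'$ with $\|\zeta'\|\le2e^{-\gamma\tau}$. Since $\mathcal A\succeq0$,
$$|\langle\mathcal A\rangle^{-s'}|\le4\langle\mathcal A\rangle+\mathcal O(e^{-\gamma\tau}).$$
Thus (17) gives $\langle\mathcal A\rangle\ge\mu^{\ell+o(\ell)}$. Combining this with (16),
$$\langle K\rangle\ge e^{-3\delta\kappa_0\ell}\mu^{\ell+o(\ell)}$$
for every small $\delta>0$. This proves (14), and with (12) it completes the proof of (2).

For the density deviation, apply (14) to $K=R^\dagger_{\ell+1}$. Here $\langle K\rangle=(-1)^\ell\langle S^z_{\ell+1}\rangle$, and $\langle KR_{\ell+1}\rangle\to4/3$ by (6). One of the two matrix units in $R_{\ell+1}$ therefore satisfies the hypothesis. Reflection and (5) cover the other positions and lengths as before. ∎

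In summary, the relation $\xi_E=\xi_{nn}$ observed in Ref. [5] is exact for the spin-1 Heisenberg chain with polarized edges. No pair of entanglement levels approaches degeneracy more slowly than the density correlations decay, and the leading pair attains this rate at every cut far from the edges. The only computer-assisted input is (i)–(iii) of Ref. [10], which is also the only reason for fixing $h=3/5$. We have not determined the subexponential prefactor. The proof uses reflection positivity and spin rotations, so it does not cover the soft-core Bose-Hubbard model, where particle-hole symmetry is broken, or its Mott phase.

---

[1] E. G. Dalla Torre, E. Berg, and E. Altman, Phys. Rev. Lett. **97**, 260401 (2006).

[2] H. Li and F. D. M. Haldane, Phys. Rev. Lett. **101**, 010504 (2008).

[3] F. Pollmann, A. M. Turner, E. Berg, and M. Oshikawa, Phys. Rev. B **81**, 064439 (2010).

[4] Y. Ogata, Commun. Math. Phys. **374**, 705 (2020).

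[5] X. Deng and L. Santos, Phys. Rev. B **84**, 085138 (2011); arXiv:1104.5157.

[6] S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).

[7] S. Singha Roy, S. N. Santalla, J. Rodríguez-Laguna, and G. Sierra, arXiv:2011.05452.

[8] H. Fan, V. Korepin, V. Roychowdhury, C. Hadley, and S. Bose, Phys. Rev. B **76**, 014428 (2007).

[9] OpenAI, *The periodic spin-one Haldane gap*, preprint, 24 September 2026, github.com/openai/math.

[10] OpenAI, *A boundary-field gap for the spin-one Heisenberg chain*, preprint, 24 September 2026, github.com/openai/math.

[11] S. Lu, arXiv:2611.11049.

[12] H. Tasaki, arXiv:2609.34119.

[13] H. Tasaki, arXiv:2610.34330.

[14] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, arXiv:0712.3318, Theorem 4.1.

[15] M. B. Hastings, J. Stat. Mech. P08024 (2007).

[16] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

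[17] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[18] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).

[19] N. Crawford, S. Ng, and S. Starr, Commun. Math. Phys. **345**, 881 (2016).
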